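# Local duality for finite group schemes over an arbitrary perfect residue ring

Claude

*Autonomous unpublished manuscript*

## Introduction

Let $K$ be a complete discretely valued field whose residue field $k$ is perfect of characteristic $p>0$. Cartier duality of finite $K$-group schemes induces a duality on their cohomology. For $k$ finite, this is due to Tate (characteristic $0$, 1962) and Shatz (characteristic $p$, 1964). For $k$ algebraically closed, it is due to Bégueri ([Be], characteristic $0$, 1980) and Pépin ([Pe], characteristic $p$, 2014). Suzuki [Su1], independently of Pépin, treats every perfect $k$ in both characteristics.

Later work enlarges the class of coefficients over $K$ (Suzuki [Su2]; Lazda [La] for $k$ finite) or allows imperfect residue fields (Kato–Suzuki [KS]). Contou-Carrère's relative class field theory [CC] allows a general base, with coefficients coming from that base.

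Here we replace the residue field by an **arbitrary perfect ring**, and let the group vary arbitrarily over it. For a perfect $k$-algebra $B$, put
$$K_B=B((t))\ \text{ if }K=k((t)),\qquad K_B=W(B)\otimes_{W(k)}K\ \text{ if }\operatorname{char}K=0 .$$
A finite locally free group scheme $G$ over $K_A$ defines a functor on perfect $A$-algebras,
$$L(G):B\longmapsto R\Gamma(K_B,G).$$
The *Serre dual* of such a functor $M$ is $M^\vee=R\mathcal Hom(M,\mathbb Q/\mathbb Z)$, computed on the perfect étale site of $A$. It is an involution on a category of *admissible* complexes, generated by countable sums and products of $\mathbb G_a$, constructible sheaves, and their duals.

**Theorem.** *Let $A$ be any perfect $k$-algebra. Let $G$ be any finite locally free commutative group scheme over $K_A$, killed by an integer $n$, with Cartier dual $G^*$.*

1. *If $G$ is $p$-primary, then $H^i(K_B,G)=0$ for $i>2$ and every perfect $A$-algebra $B$. If $n$ is prime to $p$, then $H^i(K_V,G)=0$ for $i>1$ and every valuation ring $V$ over $A$ with algebraically closed fraction field.*
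2. *The complex $L(G)$ is admissible.*
3. *Up to homotopy, there is a unique morphism $\operatorname{tr}:L(\mu_n)\to\mathbb Q/\mathbb Z[-1]$ sending the Kummer class of a uniformizer of $K$ to $1/n$. Together with the cup product, it induces an isomorphism*
$$L(G^*)\xrightarrow{\ \sim\ }L(G)^\vee[-1].$$
*In particular, $H^i(K_A,G^*)\simeq\operatorname{Ext}^{i-1}(L(G),\mathbb Q/\mathbb Z)$ for all $i$.*

There is no finiteness hypothesis on $A$. The $p$-rank and the conductor of $G$ may jump, and the kernel of Frobenius need not be flat. For $A=k$ we recover the derived form of the known duality (4.2).

The theorem cannot be checked on fibres: $L(G)$ can be nonzero while vanishing on every algebraically closed field (4.3). The bound $2$ in part 1 is optimal, even locally on the base (4.4), whereas the bound in [Pe] is $1$. Finally, for $K=k((t))$ the duality fails over every non-perfect $k$-algebra (4.5).

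In characteristic $p$, groups of height one are handled by the complexes of Artin–Milne [AM] and a theorem of Breen [Br]. A general family has no composition series by such groups and their duals. We factor multiplication by $p$ instead, which suffices. The prime-to-$p$ case follows from Poincaré duality on a relative curve and a biduality statement for constructible sheaves on the big site. The case of characteristic $0$ is then deduced by tilting, using Herr's comparison of the operators $\varphi$ and $\psi$ [He].

**Conventions.**

- Group schemes are commutative, and their cohomology is fppf cohomology. Rings lie in a fixed universe.
- $B$ denotes a perfect $A$-algebra, $\mathcal O_B\subset K_B$ the evident ring of integral elements, and $\pi$ a uniformizer of $K$.
- $V$ denotes a valuation ring over $A$ with algebraically closed fraction field, and $\eta$ its generic point.

## 1. Admissible complexes

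### 1.1. Serre duality

**1.1.1.** Let $\mathcal D(A)$ be the stable $\infty$-category of functors from perfect $A$-algebras to $D(\mathbb Z)$, with the pointwise derived tensor product. Put
$$\mathbf Q(B)=R\Gamma_{\text{ét}}(B,\mathbb Q/\mathbb Z),\qquad M^\vee(B)=R\operatorname{Hom}_{\mathcal D(B)}(M|_B,\mathbf Q).$$
The functor $\mathbf Q$ is a sheaf for the arc-topology, hence for the $v$-topology [BM, §5], and it has no negative cohomology. So $M^\vee=0$ if the presheaves $H^i(M)$ are $v$-locally zero. In particular, $M^\vee$ is unchanged by étale sheafification of $M$.

A pairing $M\otimes N\to\mathbf Q[r]$ is *perfect* if both $M\to N^\vee[r]$ and $N\to M^\vee[r]$ are isomorphisms.

**1.1.2. Lemma.** *Let $M'\to M\to M''$ and $N'\to N\to N''$ be fibre sequences. Let $b:M\otimes N\to\mathbf Q[r]$ be a pairing with a null-homotopy on $M'\otimes N'$. If the induced pairings on $M'\otimes N''$ and $M''\otimes N'$ are perfect, so is $b$.*

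*Proof.* The null-homotopy gives a morphism from the first sequence to $N''^\vee[r]\to N^\vee[r]\to N'^\vee[r]$, which is invertible on the outer terms. The same holds with $M$ and $N$ exchanged. ∎

### 1.2. Vector groups

**1.2.1. Theorem** (Breen [Br]). *In sheaves of $\mathbb F_p$-vector spaces on the perfect étale site of a perfect ring $B$, the complex $R\operatorname{Hom}(\mathbb G_a,\mathbb G_a)$ is the twisted Laurent polynomial ring $B[F^{\pm1}]$, placed in degree $0$.*

Let $\delta:\mathbb G_a\to\mathbf Q[1]$ be the Artin–Schreier class.

**1.2.2. Proposition.**

1. *For a countable set $I$, the pairing $\delta(\sum x_iy_i):\mathbb G_a^{(I)}\otimes\mathbb G_a^{I}\to\mathbf Q[1]$ is perfect.*
2. *Let $P,P'$ be dual finite projective $A((t))$-modules, and put $\mathbf P(B)=P\otimes_{A((t))}B((t))$. The pairing $\delta(\operatorname{Res}\langle x,y\rangle dt):\mathbf P\otimes\mathbf P'\to\mathbf Q[1]$ is perfect.*

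*Proof.* We have $\mathbb G_a^\vee(B)=R\operatorname{Hom}_{\mathbb F_p}(\mathbb G_a,\mathbb Z/p)$. By 1.2.1, this is the fibre of left multiplication by $F-1$ on $\bigoplus_{i\in\mathbb Z}F^iB$. That map is injective, and $B$ maps isomorphically onto its cokernel. This proves assertion 1 for finite $I$, and computes the dual of $\mathbb G_a^{(I)}$ for every $I$.

For the product we use the Breen–Deligne resolution: an abelian group $M$ has a functorial resolution by finite sums of groups $\mathbb Z[M^r]$ [Sc2, Theorem 4.5]. For an affine perfect group $M$, it gives a first-quadrant spectral sequence computing $M^\vee(B)$ from the groups $H^j(M_B^r,\mathbb Q/\mathbb Z)$. Étale cohomology turns cofiltered limits of affine schemes into colimits. Hence $(\mathbb G_a^I)^\vee=\varinjlim_J(\mathbb G_a^J)^\vee$, with $J\subset I$ finite. This proves assertion 1.

For assertion 2, passing to direct summands reduces us to $P=A((t))$. The decomposition $B((t))=t^{-1}B[t^{-1}]\oplus B[[t]]$ then reduces us to assertion 1. ∎

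### 1.3. Constructible sheaves

Call $N\in\mathcal D(A)$ *finitary* if it commutes with filtered colimits.

**1.3.1. Lemma.** *If $N$ is finitary and $N(V)=0$ for all $V$, then $N^\vee=0$.*

*Proof.* Every $B$ has a $v$-cover by a product $P$ of rings $V$ [BM, §3]. The connected components of $\operatorname{Spec}P$ are the spectra of the ultraproducts of the factors. These are again rings of type $V$, and are filtered colimits of rings $P[1/e]$ with $e$ idempotent. A class in $H^iN(B)$ therefore dies on a finite open and closed partition of $\operatorname{Spec}P$. Apply 1.1.1. ∎

**1.3.2.** For a constructible sheaf $\mathcal F$ of $\mathbb Z/n$-modules on $\operatorname{Spec}A$, put $[\mathcal F](B)=R\Gamma_{\text{ét}}(B,\mathcal F_B)$. Adjunction between the small and big sites gives
$$[\mathcal F]^\vee(B)=R\operatorname{Hom}_{B_{\text{ét}},\,\mathbb Z/n}(\mathcal F_B,\mathbb Z/n).$$
This functor is finitary, as one sees by resolving $\mathcal F$ on the left by sheaves $g_!\mathbb Z/n$ with $g$ affine étale.

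The local rings of $V$ are strictly henselian, all with the same algebraically closed fraction field. Hence $\mathbb Z/n=R\eta_*\mathbb Z/n$ on $\operatorname{Spec}V$, and
$$[\mathcal F]^\vee(V)=\operatorname{Hom}(\mathcal F_\eta,\mathbb Z/n).\tag{1}$$
The same formulas hold for bounded constructible complexes.

**1.3.3. Proposition.** *The map $[\mathcal F]\to[\mathcal F]^{\vee\vee}$ is an isomorphism.*

*Proof.* Suppose first that $\mathcal F=q_*\mathbb Z/m$, where $m\mid n$ and $q:Y\to\operatorname{Spec}A$ is finite and finitely presented. Let $P(B)$ be the free $\mathbb Z/m$-module on $Y(B)$. By Yoneda's lemma and the invariance of étale cohomology under perfection, $P^\vee=[\mathcal F]$.

The map $P\to P^{\vee\vee}=[\mathcal F]^\vee$ is a map of finitary functors. By (1), its value on $V$ is induced by $Y(V)\to Y(\eta)$, which is bijective because $V$ is integrally closed. By 1.3.1, its dual $[\mathcal F]^{\vee\vee}\to[\mathcal F]$ is invertible. This dual is a retraction of the biduality map, which settles the first case.

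For any $\mathcal F$, formula (1) and 1.3.1 show that $H^0([\mathcal F]^\vee)\to[\mathcal F]^\vee$ becomes invertible after dualizing. So $[\mathcal F]^{\vee\vee}$ lies in degrees $\ge0$, and the cone $Z(\mathcal F)$ of the biduality map lies in degrees $\ge-1$.

Now $\mathcal F$ embeds in a finite sum of sheaves of the first kind, with constructible quotient $\mathcal F'$ [SGA4, IX 2.14]. Thus $Z(\mathcal F)\simeq Z(\mathcal F')[-1]$. Iterating, $Z(\mathcal F)$ lies in degrees $\geq r$ for every $r$, so it is zero. ∎

### 1.4. Admissible complexes

**1.4.1. Definition.** The *admissible* complexes form the smallest stable subcategory of $\mathcal D(A)$ that is closed under direct summands and contains $\mathbb G_a^{(\mathbb N)}$, $\mathbb G_a^{\mathbb N}$, and all $[\mathcal F]$ and $[\mathcal F]^\vee$.

By 1.2.2 and 1.3.3, Serre duality preserves this category and is involutive on it. The objects $\mathbf P$ of 1.2.2 are admissible.

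## 2. The cohomology of finite group schemes

In 2.1–2.3 we assume $K=k((t))$.

### 2.1. A factorization of multiplication by $p$

**2.1.1.** Over any base, a finite locally free group has a resolution
$$0\to G\to J_0\to J_1\to0$$
by smooth affine groups [Be, 2.2.1]. Let $\beta$ be the projection from the fppf site to the small étale site. Smooth groups are $\beta_*$-acyclic, so $R^i\beta_*G=0$ for $i\ge2$.

A finite locally free group has *height one* if its Frobenius is zero and its module of invariant differentials is locally free. Such groups are equivalent to their $p$-Lie algebras [SGA3, VII$_A$ §7]. Call $G$ *elementary* if $G$ or $G^*$ has height one.

**2.1.2. Lemma.** *The map $p:G\to G$ is a composite of four homomorphisms of finite locally free groups. Each is either a closed immersion with elementary cokernel or a faithfully flat map with elementary kernel.*

*Proof.* The relative Frobenius of $J_i$ is faithfully flat, and its kernel $J_i[F]$ has height one. Let $H\subset J_0$ be the inverse image of $J_1[F]$. It is also the inverse image of $G^{(p)}$ under the Frobenius of $J_0$. We obtain exact sequences
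$$0\to G\to H\to J_1[F]\to0,\qquad 0\to J_0[F]\to H\to G^{(p)}\to0,$$
and the composite $G\to H\to G^{(p)}$ is the Frobenius of $G$.

Applying this to $G^*$ and dualizing factors the Verschiebung of $G$ in the same way. The composite of Frobenius and Verschiebung is $p$. ∎

The Frobenius kernels of Bégueri's resolution are also used by Bragg and Olsson [BO, 2.11], for $G$ of height one.

### 2.2. Groups of height one

The resolutions below are due to Hoobler and Artin–Milne [AM, §§1–2] for smooth schemes; see also [BO, §2] for sequence (2). We include proofs because $K_B$ is not smooth over $B$, and because we need to follow the cup product.

**2.2.1.** For a $K_A$-algebra $T$, put $T'=T[s]/(s^p-t)$ and $\partial=d/ds$. If $T$ is étale over some $K_B$, then $x\mapsto x^p$ is an isomorphism $T'\to T$. This is clear for $T=K_B$, since $B$ is perfect, and it passes to étale algebras.

Let $G$ have height one, with Lie algebra $\mathfrak g$. Define vector groups $\mathfrak g(T)=\mathfrak g\otimes T$ and $\mathfrak g'(T)=\mathfrak g\otimes T'$, and a homomorphism
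$$c:\mathfrak g'\to\mathfrak g,\qquad x=\sum_{i=0}^{p-1}x_is^i\longmapsto x^{[p]}+\partial^{p-1}x=\sum_i t^ix_i^{[p]}-x_{p-1}.$$
Its differential is surjective, so $c$ is smooth and surjective. Let $N_G$ be its kernel, a smooth group. Put $G'(T)=G(T')$.

**2.2.2. Lemma.** *There is an exact sequence of fppf sheaves*
$$0\to G\to G'\to N_G\to0,\tag{2}$$
*functorial for homomorphisms defined over any $T$. Its boundary $R\Gamma(K_B,N_G)\to R\Gamma(K_B,G)[1]$ is an isomorphism.*

*Proof.* An action of $\alpha_p$ on an affine $T$-scheme is the same as a $T$-derivation whose $p$-th power is zero. The derivation $\partial$ makes $\operatorname{Spec}T'$ an $\alpha_p$-torsor over $T$.

By descent, a $G$-torsor over $T$ with a trivialization over $T'$ is a lift of this action to $G_{T'}$ commuting with translations. Such a lift is a derivation $\partial+x$, with $x\in\mathfrak g\otimes T'$, whose $p$-th power is zero. Since $\mathfrak g$ is abelian, Jacobson's formula gives $(\partial+x)^p=c(x)$. So $N_G(T)$ classifies torsors trivialized over $T'$. This bijection is functorial in $G$, hence additive.

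Send $g\in G(T')$ to the trivial torsor with trivialization $g$. This map has kernel $G(T)$ and is fppf locally surjective, which gives (2). Up to sign, the boundary forgets the trivialization.

Now let $T$ be étale over $K_B$. Then $T'\simeq T$ is reduced, so $G(T)=G(T')=0$. The map $T\to T'$ is identified with the absolute Frobenius of $T$. It trivializes every $G$-torsor $Y$, because the relative Frobenius $Y\to Y^{(p)}$ is $G$-invariant and descends to a section. Hence $N_G(T)=H^1(T,G)$. With 2.1.1, this gives $R\beta_*N_G\simeq R\beta_*G[1]$. ∎

**2.2.3.** Let $\omega$ and $\omega^{(p)}$ be the vector groups of linear and $p$-linear forms on $\mathfrak g$. A homomorphism $G\to\mu_p$ is a homomorphism of $p$-Lie algebras. So $G^*$ is the kernel of the finite faithfully flat map
$$\vartheta:\omega\to\omega^{(p)},\qquad(\vartheta\lambda)(y)=\lambda(y)^p-\lambda(y^{[p]}).$$
Vector groups are acyclic on affine schemes. Taking $K_B$-points, we therefore have
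$$L(G^*)=[\omega\xrightarrow{\vartheta}\omega^{(p)}],\quad L(G)[1]=[\mathfrak g'\xrightarrow{c}\mathfrak g],\quad L(\mu_p)[1]=[K_B'\xrightarrow{c}K_B],\tag{3}$$
with all three complexes in degrees $0$ and $1$.

**2.2.4. Lemma.** *Up to sign, the cup product of the first two complexes of (3) is given by*
$$\langle\lambda,x\rangle=\lambda(x)\in K_B',\qquad\langle\lambda,y\rangle=\lambda(y)\in K_B,\qquad\langle\lambda',x\rangle=\sum_it^i\lambda'(x_i)\in K_B,$$
*for $\lambda\in\omega$, $\lambda'\in\omega^{(p)}$, $x\in\mathfrak g'$ and $y\in\mathfrak g$. It is zero in degree $2$.*

*Proof.* The formulas make sense over every $T$, and they satisfy
$$c\langle\lambda,x\rangle=\langle\vartheta\lambda,x\rangle+\langle\lambda,cx\rangle.$$
So they define a pairing of acyclic resolutions on the big fppf site of $K_A$. It extends the pairing $G^*\times N_G\to N_{\mu_p}$ given by functoriality, and therefore computes the cup product of that pairing, naturally in $B$.

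By the functoriality in 2.2.2, $G^*$ pairs sequence (2) for $G$ into sequence (2) for $\mu_p$. The boundary isomorphisms thus identify this cup product with the one for $G^*\times G\to\mu_p$. ∎

**2.2.5.** Take $G=\mu_p$. The substitutions $x\mapsto x^pdt$ and $y\mapsto y\,dt$ turn $c$ into $1-C$, where $C$ is the Cartier operator on $\Omega^1$. The Kummer torsor of $f$ is trivialized over $T'$ by $f^{1/p}$, so it corresponds to $\operatorname{dlog}f$, up to a universal sign. We obtain an exact sequence on the étale site of $K_B$:
$$0\to\mathbb G_m/p\xrightarrow{\operatorname{dlog}}\Omega^1\xrightarrow{1-C}\Omega^1\to0.\tag{4}$$

**2.2.6. Lemma.** *For $n$ a power of $p$, the Kummer map $K_B^\times/n\to L(\mu_n)(B)[1]$ becomes an isomorphism after étale sheafification in $B$.*

*Proof.* Since $K_B^\times$ has no $p$-torsion, induction reduces us to $n=p$. On forms $\sum f_jt^j\operatorname{dlog}t$, the operator $1-C$ sends $(f_j)$ to $(f_j-f_{pj}^{1/p})$.

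- On the part $j<0$ it is bijective, since $C$ is locally nilpotent there.
- On the part $j=0$ it is étale locally surjective, with kernel generated by $\operatorname{dlog}t$.
- On the part $j>0$ it is surjective, since one can solve recursively for $f_{pj}$. An element of its kernel equals $\operatorname{dlog}\prod_{p\nmid j}\operatorname{AH}(f_jt^j/j)$, where $\operatorname{AH}$ is the Artin–Hasse exponential.

So $H^2$ vanishes locally, and the injective Kummer map is onto $H^1$. ∎

### 2.3. Groups of order prime to $p$

**2.3.1.** We use three facts about a ring $R$ that is henselian along a non-zero-divisor $f$, with $f$-adic completion $\widehat R$.

- Torsion étale sheaves have the same cohomology on $R$ and on $R/f$ (Gabber [Ga]).
- The rings $R[1/f]$ and $\widehat R[1/f]$ have the same finite étale algebras [GR, §5.4].
- Torsion étale sheaves on $R[1/f]$ have the same cohomology on $R[1/f]$ and on $\widehat R[1/f]$ (Fujiwara–Gabber; see [BM, §6]).

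**2.3.2.** Let $n$ be prime to $p$, so that $G$ is étale, and put $S=\operatorname{Spec}A$. Apply 2.3.1 to the henselization of $A[t]$ along $t$. We find an affine étale $\mathbb A^1_S$-scheme $X$, whose fibre over $t=0$ is $S$, such that $G$ extends to a finite étale group on $U=X\smallsetminus S$ killed by $n$.

Choose a proper finitely presented $S$-scheme $\overline X$ containing $X$ as an open subscheme. Write $f:U\to S$ and $j:U\to\overline X$, and let $i:Z\to\overline X$ be the complement of $U$. For $H=G,G^*,\mu_n$, put
$$M_c(H)(B)=R\Gamma(\overline X_B,j_!H),\quad M(H)(B)=R\Gamma(U_B,H),\quad M_\partial(H)(B)=R\Gamma(Z_B,i^*Rj_{B*}H).$$
There is a fibre sequence
$$M_c(H)\to M(H)\to M_\partial(H).\tag{5}$$
The section $S$ is open and closed in $Z$. By 2.3.1, its contribution to $M_\partial(H)$ is $L(H)$. Hence
$$M_\partial(H)=L(H)\oplus L'(H),\tag{6}$$
and cup products between different summands vanish.

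**2.3.3. Proposition.** *The Poincaré pairing $M_c(G)\otimes M(G^*)\to M_c(\mu_n)\to\mathbf Q[-2]$ is perfect.*

*Proof.* By proper base change, $M_c(G)=[Rf_!G]$, and $Rf_!G$ is bounded and constructible. Poincaré duality for the smooth curve $U_B$ over $B$ [SGA4, XVIII 3.2.5] states that
$$R\Gamma(U_B,G^*)[2]\simeq R\operatorname{Hom}_{B_{\text{ét}},\,\mathbb Z/n}((Rf_!G)_B,\mathbb Z/n).$$
So $M(G^*)\simeq M_c(G)^\vee[-2]$. The other adjoint map is then invertible by 1.3.3. ∎

### 2.4. Unequal characteristic

**2.4.1.** Let $K$ have characteristic $0$. Then $K_B$ is finite étale over $W(B)[1/p]$. Weil restriction along this extension preserves cohomology. It also preserves Cartier duality, through the norm on $\mu_n$. For parts 1 and 2 of the theorem we may therefore assume $K=\mathbb Q_p$, and we do so in this section. The group $G$ is étale.

Write $\mathbb Z_p^\times=\Delta\times\Gamma$, with $\Delta$ finite and $\Gamma=1+2p\mathbb Z_p$, and let $\gamma$ be a topological generator of $\Gamma$. Let $a\in\mathbb Z_p^\times$ act on $E'=\mathbb F_p((z))$ by $\varepsilon\mapsto\varepsilon^a$, where $\varepsilon=1+z$. The tilt of the completion of $\mathbb Q_p(\mu_{p^\infty})$ is equivariantly the completed perfection of $E'$. Put
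$$\mathbb Q_\infty=\mathbb Q_p(\mu_{p^\infty})^\Delta,\qquad E=E'^\Delta\simeq\mathbb F_p((t)).$$
We write $L_E$ for the functor $L$ attached to $E$.

**2.4.2.** The ring $W(B)\otimes\mathcal O_{\mathbb Q_\infty}$ is $p$-henselian. Its completion is perfectoid, and the tilt of that completion is the completed perfection of $B[[t]]$.

Tilting preserves the finite étale algebras of the generic fibres [Sc1, Theorem 7.9] and their étale cohomology with torsion coefficients [ČS, Theorem 2.2.7]. The latter comparison is made on a common arc site, so it respects cup products. It extends to locally constant coefficients by descent along a trivializing cover.

Combining this with 2.3.1 on both sides, we obtain an exact tensor functor $G\mapsto G^\flat$ to $\Gamma$-equivariant finite étale groups over $E_A$, and isomorphisms
$$R\Gamma(K_B\otimes\mathbb Q_\infty,G)\simeq R\Gamma(E_B,G^\flat).$$
These are natural in $B$, equivariant, and compatible with cup products.

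Write $M^\gamma$ for the fibre of $\gamma-1$ on $M$. Continuous $\Gamma$-cohomology is computed by this fibre on discrete $p$-primary modules. On discrete modules killed by an integer prime to $p$, taking invariants is exact, and $\gamma-1$ is bijective on the quotient by the invariants. Hochschild–Serre therefore gives:

- **(a)** if $G$ is $p$-primary, then $L(G)\simeq L_E(G^\flat)^\gamma$;
- **(b)** if $n$ is prime to $p$, then $H^i(K_B,G)$ is the group of $\gamma$-invariants of $H^i(E_B,G^\flat)$, and $\gamma-1$ is invertible on the cone of $L(G)\to L_E(G^\flat)$.

**2.4.3.** Let $n$ be a power of $p$ and put $H=G^\flat$. Tilting does not commute with Cartier duality here: the group $(G^*)^\flat=\mathcal Hom(H,\mu_n^\flat)$ is étale, while $H^*$ is of multiplicative type.

Let $\nu=\mathbb G_m/n$ on the étale site of $E_B$. Since $\mathbb G_m$ has no $p$-torsion there, the stalks of $\nu$ are flat, hence free and injective, over $\mathbb Z/n$. Kummer theory, applied where $H$ is constant, gives
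$$L_E(H^*)(B)[1]=R\Gamma_{\text{ét}}(E_B,\mathcal Hom(H,\nu)).$$
The cup product with $L_E(H)$ is induced by evaluation.

Over $E'_B$, the sheaf $\mu_n^\flat$ is generated by a primitive root $\zeta_n$. The map $\zeta_n\mapsto\varepsilon$ is $\mathbb Z_p^\times$-equivariant, so it descends to a $\Gamma$-equivariant map $\mu_n^\flat\to\nu$. It induces
$$\kappa:L_E((G^*)^\flat)\to L_E(H^*)[1].$$

**2.4.4. Proposition.** *The map $\kappa^\gamma$ is an isomorphism.*

For $A=\mathbb F_p$ this is Herr's comparison [He]. We adapt the usual argument (see also [ChC]).

*Proof.* Both sides turn short exact sequences in $G$ into fibre sequences. Using the étale subgroups $p^iG$, we may assume that $n=p$ and that $G$ has constant rank.

*a) Reduction to the kernel of $\psi$.* Let $D=H^0(E_B,(G^*)^\flat\otimes\mathcal O)$. This is a finite projective $E_B$-module, with a Frobenius $\varphi$ whose linearization is bijective. By Artin–Schreier theory, the source of $\kappa$ is $[D\xrightarrow{\varphi-1}D]$.

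The form $\operatorname{dlog}\varepsilon$ identifies $\mu_p^\flat\otimes\mathcal O$ with $\Omega^1$. By (4), the target of $\kappa$ is then $[D\xrightarrow{1-\psi}D]$, where $\psi$ is given on $D'=D\otimes_EE'$ by
$$\psi\Big(\sum_{i=0}^{p-1}\varepsilon^i\varphi(x_i)\Big)=x_0.$$
The map $\kappa$ is $(\mathrm{id},\psi)$. It is surjective, with kernel $\ker\psi$ in degree $1$.

Since $D=D'^\Delta$, it suffices to show that $\gamma-1$ is bijective on $\ker(\psi|D')$. For this it suffices that $\sigma-1$ be bijective for some $\sigma=\gamma^{p^m}$. Write $\sigma=1+p^ru$ in $\mathbb Z_p^\times$, with $u$ a unit. Then
$$\ker(\psi|D')=\bigoplus_{0<i<p^r,\ p\nmid i}\varepsilon^i\varphi^r(D'),\qquad\sigma(\varepsilon^i\varphi^rx)=\varepsilon^i\varphi^r(\varepsilon^{iu}\sigma x).$$
So we must show that $\varepsilon^{iu}\sigma-1$ is bijective on $D'$ for $p\nmid i$.

*b) Continuity.* Let $e_1,\dots,e_N$ generate $D'$ for $B=A$. We claim that $\sigma e_l\to e_l$ as $m\to\infty$.

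Choose a finite étale cover $Y$ of $K_A$ trivializing $G^*$. Let $\widehat Y$ be the completion of its base change to $\mathbb Q_p(\mu_{p^\infty})$. The group $\Gamma$ acts continuously on this perfectoid ring, hence on its tilt $\widehat Y^\flat$. The module $D'\otimes\widehat Y^\flat$ is equivariantly a finite sum of copies of $\widehat Y^\flat$.

Moreover $D'$ is topologically embedded in it. Indeed $D'$ is finite projective, and $\widehat Y^\flat$ is faithfully flat and finite projective over the completed perfection of $A((z))$. This proves the claim.

*c) The estimate.* For any $B$, let $D^+$ be the $B[[z]]$-span of the $e_l$. As $D'$ is finite projective, the filtration $z^jD^+$ is exhaustive, separated and complete.

For $m$ large, $(\sigma-1)e_l\in z^2D^+$ and $\sigma(z)\equiv z\pmod{z^3}$. Hence $(\sigma-1)z^jD^+\subset z^{j+2}D^+$ for all $j\in\mathbb Z$. On the other hand, $\varepsilon^{iu}-1$ is $z$ times a unit. Therefore
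$$\varepsilon^{iu}\sigma-1=(\varepsilon^{iu}-1)(1+\theta),\qquad\theta=\frac{\varepsilon^{iu}}{\varepsilon^{iu}-1}(\sigma-1),$$
and $\theta$ raises the filtration by one. The geometric series inverts $1+\theta$. ∎

### 2.5. Vanishing and admissibility

We now prove parts 1 and 2 of the theorem. The $p$-primary and prime-to-$p$ parts of $G$ can be treated separately.

*a) Characteristic $p$, with $n$ a power of $p$.* For elementary $G$, (3) shows that $L(G)$ is admissible and lies in degrees $\le2$. Each of the four maps of 2.1.2 therefore induces a map on $L$ that has admissible cone and is surjective on $H^i$ for $i\ge3$. The same then holds for multiplication by $n$ on $G$, which is zero. So $H^i$ vanishes for $i\geq3$, and $L(G)\oplus L(G)[1]$ is admissible.

*b) Characteristic $p$, with $n$ prime to $p$.* Admissibility follows from (5), (6) and 2.3.3. Since $V$ is strictly henselian, $M_c(G)(V)$ lies in degrees $\le2$. By 2.3.3 and (1),
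$$M(G)(V)=\operatorname{Hom}(R\Gamma_c(U_\eta,G^*),\mathbb Z/n)[-2].\tag{7}$$
This lies in degrees $\le1$, because $H^0_c$ vanishes on the affine curve $U_\eta$. By (5) and (6), $L(G)(V)$ lies in degrees $\le 1$.

*c) Characteristic $0$.* For $p$-primary $G$, use 2.4.2(a), noting that $L_E(G^\flat)$ lies in degrees $0,1$ by Artin–Schreier theory. For $n$ prime to $p$, 2.4.2(b) gives the vanishing. It also gives $L(G)\oplus L(G)[-1]\simeq L_E(G^\flat)^\gamma$, which is admissible. ∎

## 3. The duality isomorphism

### 3.1. The trace

For a morphism $\tau:L(\mu_n)\to\mathbf Q[-1]$ in $\mathcal D(A)$ and $x\in K_B^\times$, let $\tau(x)\in H^0(B,\mathbb Q/\mathbb Z)$ be the image of the Kummer class of $x$. Let
$$b_\tau(G):L(G^*)\otimes L(G)\to\mathbf Q[-1]$$
be the cup product followed by $\tau$.

**3.1.1. Lemma.**

1. *Every $\tau$ vanishes on $\mathcal O_B^\times$.*
2. *If $\tau(\pi)=1/n$ and $b_\tau(\mu_n)$ is perfect, then every $\tau'$ with $\tau'(\pi)=1/n$ is homotopic to $\tau$.*

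*Proof.* The functor $B\mapsto\mathcal O_B^\times$ is represented by the perfection of $A[x_0^{\pm1},x_1,\dots]$, whose fibres over $A$ are connected. The value of $\tau$ on the universal unit is locally constant and vanishes on the identity section. So it is zero.

For assertion 2, perfectness gives $\tau'=\tau\circ a$ for some $a\in H^0(K_A,\mathbb Z/n)$. An idempotent of $K_A$ is integral over each residue field of the reduced ring $A$. It therefore lies in $\mathcal O_A$ and comes from $A$. Thus $a\in H^0(A,\mathbb Z/n)$, and evaluation at $\pi$ gives $a=1$. ∎

### 3.2. Statement

**3.2.1. Theorem.** *Given $A$, $G$ and $n$, there is a $\tau$ with $\tau(\pi)=1/n$ such that $b_\tau(G)$ and $b_\tau(\mu_n)$ are perfect.*

By 3.1.1, this $\tau$ is unique, independent of $G$ and $\pi$, and compatible with change of $A$. We call it $\operatorname{tr}$. So 3.2.1 implies part 3 of the main theorem.

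It suffices to treat separately $n$ a power of $p$ and $n$ prime to $p$. We may also rescale $\tau$ by a unit of $\mathbb Z/n$.

### 3.3. The $p$-primary case in characteristic $p$

Since $B$ is reduced, a unit of $B((t))$ is locally a power of $t$ times a unit of $B[[t]]$. This defines a valuation $v:K_B^\times\to H^0(B,\mathbb Z)$. By 2.2.6, $v/n$ defines a morphism $\tau$. These morphisms are compatible with the inclusions $\mu_n\subset\mu_{pn}$.

*a) Elementary groups.* By symmetry we may assume that $G$ has height one and $n=p$. For $x\in K_B'$ we have
$$\operatorname{Res}(c(x)dt)=(F-1)\operatorname{Res}(x_{p-1}dt).$$
So residues define a map of complexes
$$[K_B'\xrightarrow{c}K_B]\longrightarrow[B\xrightarrow{F-1}B]=R\Gamma(B,\mathbb Z/p).$$
On Kummer classes it is $\pm\operatorname{Res}\operatorname{dlog}=\pm v$. By 2.2.6, it represents $\pm\tau$.

In the pairing of 2.2.4, the degree-one subcomplexes $\omega^{(p)}[-1]$ and $\mathfrak g[-1]$ pair to zero. Up to sign and shift, the two induced pairings are
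$$\delta\big(\operatorname{Res}\lambda(y)\,dt\big)\ \text{ on }\ \omega\times\mathfrak g,\qquad\delta\Big(\operatorname{Res}\sum_it^i\lambda'(x_i)\,dt\Big)\ \text{ on }\ \omega^{(p)}\times\mathfrak g'.$$
The first is perfect by 1.2.2. For the second, the isomorphism $K_B'\simeq K_B$ of 2.2.1 identifies $\mathfrak g'$ with the Frobenius pullback $\mathfrak g^{(p)}$, naturally in $B$. The sum then becomes the evaluation pairing of the dual modules $\omega^{(p)}$ and $\mathfrak g^{(p)}$, so 1.2.2 applies again. By 1.1.2, $b_\tau(G)$ is perfect.

*b) Dévissage.* Let $Z(G)$ be the cone of $L(G^*)\to L(G)^\vee[-1]$. This is a contravariant functor on $p$-primary groups, and it turns short exact sequences into fibre sequences. By a), it vanishes on elementary groups, so it inverts the four maps of 2.1.2.

Multiplication by $p$ on $G$ thus induces an automorphism of $Z(G)$. Since a power of $p$ kills $G$, we get $Z(G)=0$. Applying this also to $G^*$ shows that $b_\tau(G)$ is perfect for every $p$-primary $G$. ∎

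### 3.4. The prime-to-$p$ case in characteristic $p$

With the notation of 2.3.2, consider the pairing
$$M_\partial(G^*)\otimes M_\partial(G)\to M_\partial(\mu_n)\to M_c(\mu_n)[1]\to\mathbf Q[-1].$$
Its restriction to $M(G^*)\otimes M(G)$ factors through $M(\mu_n)\to M_c(\mu_n)[1]$, so (5) gives it a null-homotopy. The induced pairings on $M(G^*)\otimes M_c(G)[1]$ and $M_c(G^*)[1]\otimes M(G)$ are, up to sign, the cup products with compact support followed by the Poincaré trace. They are perfect by 2.3.3.

By 1.1.2, the pairing on $M_\partial$ is perfect. Since (6) is an orthogonal decomposition, $b_\tau(G)$ is perfect, where $\tau$ is the composite
$$L(\mu_n)\to M_c(\mu_n)[1]\to\mathbf Q[-1].$$
The same curve gives the same conclusion for $\mu_n$.

Finally, the boundary of the Kummer class of $t$ is, up to sign, the class of the divisor $S$. This divisor has degree one on every fibre, so $\tau(t)=\pm1/n$. ∎

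### 3.5. The case of characteristic $0$

Suppose first that $K=\mathbb Q_p$, and put $H=G^\flat$. We now know the theorem for $E$. By 3.1.1, $\operatorname{tr}_E\circ\gamma$ is homotopic to $\operatorname{tr}_E$. Fix such a homotopy over $\mathbb F_p$. The perfect pairing
$$L_E(H^*)[1]\otimes L_E(H)\to\mathbf Q\tag{8}$$
is then equivariant for the infinite cyclic group generated by $\gamma$.

*a) $n$ is a power of $p$.* The dual of the fibre of $\gamma-1$ is the cone of its transpose. So (8) induces a perfect pairing
$$(L_E(H^*)[1])^\gamma\otimes L_E(H)^\gamma\to\mathbf Q^\gamma=\mathbf Q\oplus\mathbf Q[-1]\to\mathbf Q[-1].$$
By 2.4.2(a) and 2.4.4, the two factors are $L(G^*)$ and $L(G)$. Since $\kappa$ is induced by a map of sheaves $\mu_n^\flat\to\nu$, it commutes with the evaluation pairings. The pairing above is therefore $b_\tau(G)$, for
$$\tau:\ L(\mu_n)\xrightarrow[\sim]{\ \kappa^\gamma\ }(L_E(\mu_n)[1])^\gamma\xrightarrow{\operatorname{tr}_E}\mathbf Q^\gamma\to\mathbf Q[-1].$$

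For $B=\overline{\mathbb F}_p$, 2.2.6 identifies $H^1$ of the second term with the $\gamma$-coinvariants of $E_B^\times/n$. The valuation maps this group onto $\frac1n\mathbb Z/\mathbb Z$.

*b) $n$ is prime to $p$.* Here $\mu_n^\flat=\mu_n$ and $(G^*)^\flat=H^*$. Let $\tau$ be the composite of $L(\mu_n)\to L_E(\mu_n)$ with $\operatorname{tr}_E$. The duality map factors equivariantly as
$$L(G^*)\to L_E(H^*)\xrightarrow{\sim}L_E(H)^\vee[-1]\to L(G)^\vee[-1].$$
By 2.4.2(b), $\gamma-1$ is invertible on the cone of each arrow, hence on the cone of the composite. But $\gamma$ acts trivially on the two outer terms, so $(\gamma-1)^2$ kills the cohomology of that cone. The cone is therefore zero. The same holds for $G^*$, so $b_\tau(G)$ is perfect.

For $B=\overline{\mathbb F}_p$, we have $H^1(K_B,\mu_n)=H^1(E_B,\mu_n)$ by 2.4.2(b), and $\tau$ maps this group onto $\frac1n\mathbb Z/\mathbb Z$.

*c) Normalization.* In both cases, $\tau$ is defined over $\mathbb F_p$ and does not depend on $G$. For $B=\overline{\mathbb F}_p$, it maps $H^1(K_B,\mu_n)=K_B^\times/n$ onto $\frac1n\mathbb Z/\mathbb Z$, and it kills the units by 3.1.1. So $\tau(p)$ has order $n$. After rescaling, $\tau(p)=1/n$.

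For general $K$, use Weil restriction as in 2.4.1, and compose $\tau$ with the norm from $K_B$ to $W(B)[1/p]$. The norm of $\pi$ is $p$ times a unit, so the normalization is preserved. This proves 3.2.1 and the main theorem. ∎

## 4. Complements and examples

**4.1. Corollary.**

1. *The functor $B\mapsto R\Gamma(K_B,G)$ satisfies arc-descent on perfect $A$-algebras.*
2. *Let $X$ be an abelian scheme over $K_A$, with dual $X'$. For every $n$, the Weil pairing induces a perfect pairing*
$$(L(X')\otimes\mathbb Z/n)\otimes(L(X)\otimes\mathbb Z/n)\to\mathbf Q[1].$$

*Proof.* Every Serre dual is an arc-sheaf, because $\mathbf Q$ is one. For assertion 2, use $L(X)\otimes\mathbb Z/n=L(X[n])[1]$. ∎

**4.2. Remark (the case $A=k$).** Restrict to the ind-rational $k$-algebras of [Su1] and sheafify. By [Su1, Theorem 2.1.5], this operation commutes with Serre duality on the generators of 1.4.1, hence on all admissible complexes. Part 3 then becomes Suzuki's duality for finite $K$-group schemes. For $k$ algebraically closed and $K=k((t))$, this is the sheaf-theoretic form of the derived duality of [Pe, Chapter 7].

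In the next two examples, $K=k((t))$, $A=V$, and $a$ is a nonzero element of the maximal ideal of $V$.

**4.3. Example (geometric fibres do not detect $L(G)$).** Let $m>1$ be prime to $p$. Let $\chi:\mathbb F_p\to\Lambda^\times$ be a nontrivial character, where $\Lambda$ is a finite field of characteristic $\ne p$. Let $G$ be the Artin–Schreier sheaf $\mathcal L_\chi(ax^m+x)$ on $U=\operatorname{Spec}V[x]$, with $x=1/t$.

Over every algebraically closed field $B$, wild inertia acts on $G$ by a nontrivial character. So $R\Gamma(K_B,G)=0$.

Now apply 2.3.2 to $U\subset\mathbb P^1$, whose only boundary is $t=0$. We have $M_c(G)(V)=0$, because the special fibre of $G$ is $\mathcal L_\chi(x)$. By (7) and the Grothendieck–Ogg–Shafarevich formula,
$$\dim_\Lambda H^1(K_V,G)=m-1.$$
The cohomology over $V$ thus records the jump of the Swan conductor.

**4.4. Example (the bound $2$ is optimal).** Let $G$ have height one, with Lie algebra free on $e$ and $e^{[p]}=ae$. By (3), $H^2(K_V,G)$ is the cokernel of $a-C$ on $V((t))dt$. Suppose that
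$$(a-C)\Big(\sum f_jt^j\operatorname{dlog}t\Big)=t^{-1}\operatorname{dlog}t,$$
and put $u_r=f_{-p^r}$. Then $u_1=(au_0-1)^p$ is a unit, and $u_{r+1}=(au_r)^p\ne0$ for all $r\geq1$. This is impossible for a Laurent series.

So $H^2(K_V,G)\ne0$. The same class survives over every valuation ring extending $V$, and hence on every $v$-cover.

**4.5. Remark (perfectness is necessary).** Let $K=k((t))$, and let $A$ be any $k$-algebra, with perfection $A^{\mathrm{pf}}$. Form Serre duals using all $A$-algebras. Since $\mathbf Q$ is invariant under perfection, $L(G)^\vee(A)=L(G)^\vee(A^{\mathrm{pf}})$.

Duality over $A$ for $G=\alpha_p$ would therefore make
$$H^1(A((t)),\alpha_p)\to H^1(A^{\mathrm{pf}}((t)),\alpha_p)$$
bijective. The coefficient of $t$ exhibits $A$ as a natural direct summand of $H^1(A((t)),\alpha_p)=A((t))/A((t))^p$. So $A=A^{\mathrm{pf}}$. Thus the duality holds for all finite locally free groups over $A((t))$ if and only if $A$ is perfect.
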